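# Entropy Betti numbers by counting a basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elek showed that entropy is a dimension function on linear subshifts over an amenable group, and that the resulting Betti numbers behave like $L^2$-Betti numbers. We give a short, self-contained proof over any field. One double count gives the existence of the limit, the rank–nullity formula and approximation by finite covers, the last with an explicit error bound.

## 1. Statement

Let $k$ be a field with the discrete topology and $\Gamma$ a countable amenable group. A *window* is a nonempty finite subset of a group. Fix a Følner sequence: windows $F_n\subset\Gamma$ with $|F_nS\,\triangle\,F_n|=o(|F_n|)$ for every window $S$.

Give $\Sigma^r=(k^r)^\Gamma$ the product topology and the action $(gx)(f)=x(g^{-1}f)$. A *subshift* is a closed invariant linear subspace of some $\Sigma^r$. A *morphism* is a continuous equivariant linear map between subshifts. For a set $U$ of functions, write $U_A=\{x|_A:x\in U\}$. Define

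$$h(V)=\inf_{A\text{ a window}}\frac{\dim V_A}{|A|}.$$

The main result of Elek [E1] is the list of assertions in its introduction, for $k=\mathbb F_2$ and finitely generated $\Gamma$. Its core is the rank–nullity formula A(2) below. Theorems A–C contain the whole list.

**Theorem A (dimension).** Let $V,W$ be subshifts.

1. $\dim V_{F_n}/|F_n|\to h(V)$. Thus $h$ is Elek's $h_\Gamma$.
2. For every morphism $T:V\to W$, the spaces $\ker T$ and $TV$ are subshifts, and $h(V)=h(\ker T)+h(TV)$.
3. If $V^1\supset V^2\supset\cdots$ are subshifts, then $h(\bigcap_jV^j)=\lim_j h(V^j)$.
4. $h$ is nonnegative, monotone, invariant under isomorphism and additive on direct sums, and $h(\Sigma^r)=r$.

Let $\widetilde K\to K$ be a regular $\Gamma$-covering of a finite simplicial complex with $c_p$ simplices of dimension $p$. Choose an oriented lift of each simplex of $K$. This identifies $C^p(\widetilde K;k)$ with $\Sigma^{c_p}$, and the coboundaries $d_p$ are morphisms. The *entropy Betti numbers* are

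$$b^p=h(\ker d_p)-h(\operatorname{im}d_{p-1}).$$

**Theorem B (Betti numbers).**

1. $\sum_p(-1)^pb^p=\chi(K)$.
2. If $\widetilde K$ is contractible and $\Gamma$ is infinite, then all $b^p$ vanish, and so $\chi(K)=0$.
3. The $b^p$ depend only on the $\Gamma$-homotopy type of $\widetilde K$.
4. Let $L_n\subset\widetilde K$ be the full subcomplex spanned by the $F_n$-translates of the chosen vertices. Then $\dim H^p(L_n;k)/|F_n|\to b^p$.
5. If $N_1\supset N_2\supset\cdots$ are normal subgroups of finite index with trivial intersection, then $\dim H^p(\widetilde K/N_i;k)/[\Gamma:N_i]\to b^p$.

The assumption in B(2) that $\Gamma$ is infinite is tacit in [E1]. For the trivial group, a point has $b^0=1$.

**Theorem C (entropy and algebra).**

1. If $k$ is finite, $h(V)$ is the topological entropy of $V$, with logarithms to base $|k|$. More generally, $h_{\rm top}(V/Y)=h(V)-h(Y)$ for subshifts $Y\subset V$.
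2. If $k\Gamma$ has no zero divisors, in particular if $\Gamma$ is poly-infinite-cyclic, then all $h(V)$ and all $b^p$ are integers.
3. The class $[k\Gamma]$ has infinite order in the Grothendieck group of finitely generated $k\Gamma$-modules.

In [E1], B(3) is stated for polycyclic groups, B(5) for free abelian groups, and the quotient formula in C(1) for Noetherian group algebras.

## 2. Previous proofs and what is new

**Rank–nullity.** Elek's proof uses the quasi-tilings of Ornstein and Weiss [OW] and Ruelle's extended configurations. He treated arbitrary fields in [E2]. Addition formulas in more general settings appear in [V] and [BL].

The simplest earlier proof I know is that of Li and Liang [LL, §3]. It is written for the mean rank of modules. As they remark, it applies to other length functions, which include dimension over a field, so it gives A(2) by duality. It needs no tilings. It quotes Moulin Ollagnier's infimum rule [MO] and proves additivity in a special case inside a free module, by a boundary estimate. It then removes the finiteness assumptions by two successive limit arguments, and reaches finitely generated modules through a free presentation.

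**Finite covers.** Elek deduced B(5) for $\mathbb Z^d$ from a theorem of Schmidt on periodic points. For amenable groups, Abért, Jaikin-Zapirain and Nikolov [AJN, Theorem 17] give a proof of convergence, a result they attribute to Elek. Linnell, Lück and Sauer [LLS, Theorem 2.1] identify the limit. Both proofs use Weiss's theorem [W] that the subgroups $N_i$ have fundamental domains forming a Følner sequence.

**What is new.** The contribution is two proofs.

- **Rank–nullity is proved directly for an arbitrary morphism.** We apply a counting inequality to the non-invariant space of all $x$ such that $Tx$ vanishes on one window. This replaces the special cases, limits of modules, presentations and duality.
- **Approximation by finite covers follows from the same inequality in the finite group $\Gamma/N$.** We apply it to a kernel and to an image. Their dimensions are complementary, so the two upper bounds are also lower bounds. This removes the theorems of Weiss and Schmidt. It also gives the error bound (7), which I have not found in the literature.

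The counting inequality itself is known. It is the linear case of Shearer's inequality [CGFS], with the usual matroid proof, and the deduction of A(1) follows [DFR, Proposition 3.3]. The stabilization in Lemma 2 also occurs in [E1], and A(3) is deduced as in [LL]. The remaining deductions are routine and are included for completeness. None of the cited results is assumed below.

## 3. Two lemmas

**Lemma 1 (counting a basis).** Let $G$ be any group, $U\subset(k^r)^G$ any linear subspace, and $A,F\subset G$ windows. If $\dim U_{gA}\le m$ for all $g\in FA^{-1}$, then

$$|A|\dim U_F\le m\,|FA^{-1}|.$$

*Proof.* Among the coordinate functionals $x\mapsto x_i(f)$ on $U$, with $f\in F$ and $1\le i\le r$, choose a maximal linearly independent family. It has $\dim U_F$ members. Count the pairs consisting of a member and an element $g\in FA^{-1}$ such that the member's site $f$ lies in $gA$. Each member occurs in exactly $|A|$ pairs. By independence, each $g$ occurs in at most $\dim U_{gA}\le m$ pairs. ∎

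We also use the following compactness property.

> $(*)$ A decreasing sequence of nonempty closed affine subspaces $C^j\subset\Sigma^r$ has nonempty intersection.

For finite $k$, as in [E1], this holds because $\Sigma^r$ is compact. For general $k$, fix windows $D_1\subset D_2\subset\cdots$ exhausting $\Gamma$. For each $m$, the finite-dimensional affine spaces $C^j_{D_m}$ decrease with $j$, so they stabilize at some nonempty $P_m$. The restrictions $P_{m+1}\to P_m$ are onto, so some $x$ has $x|_{D_m}\in P_m$ for all $m$. This $x$ lies in each $C^j$, because $C^j$ is closed.

**Lemma 2.** If closed subspaces $U^1\supset U^2\supset\cdots$ of $\Sigma^r$ have intersection $U$, and $A$ is a window, then $U^j_A=U_A$ for all large $j$.

*Proof.* The finite-dimensional spaces $U^j_A$ stabilize. If $a$ lies in all of them, apply $(*)$ to the sets $\{x\in U^j:x|_A=a\}$ to get $a\in U_A$. ∎

## 4. Proof of Theorem A

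**A(1).** By invariance, $\dim V_{gA}=\dim V_A$. So Lemma 1 gives, for each window $A$,

$$h(V)\le\frac{\dim V_{F_n}}{|F_n|}\le\frac{|F_nA^{-1}|}{|F_n|}\cdot\frac{\dim V_A}{|A|}.$$

Let $n\to\infty$ and take the infimum over $A$.

Adding or deleting one site changes the dimension of a restriction by at most $r$. Hence we also have

$$\dim V_{F_nS}/|F_n|\to h(V)\qquad\text{for every window }S.\tag{1}$$

**A(2).** Clearly $Z=\ker T$ is a subshift. So is $TV$: if $y$ lies in its closure, apply $(*)$ to the sets $\{x\in V:Tx=y\text{ on }D_j\}$.

*The inequality $\ge$.* By continuity, there is a window $S\ni1$ such that $x\in V$ and $x|_S=0$ imply $(Tx)(1)=0$. By equivariance, $T$ induces a surjection $V_{FS}\to(TV)_F$ for every window $F$. Its kernel contains $Z_{FS}$, so

$$\dim Z_F+\dim(TV)_F\le\dim V_{FS}.\tag{2}$$

By (1), $h(Z)+h(TV)\le h(V)$.

*The inequality $\le$.* For a window $D$, put

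$$V(D)=\{x\in V:Tx=0\text{ on }D\}.$$

This closed subspace has codimension $\dim(TV)_D$ in $V$, and $gV(D)=V(gD)$. As $D$ exhausts $\Gamma$, it decreases to $Z$.

Fix a window $A$. By Lemma 2, there is a window $D$ with $V(D)_A=Z_A$. Given any window $F$, let $U=V(FA^{-1}D)$. For $g\in FA^{-1}$ we have $U\subset gV(D)$, so $\dim U_{gA}\le\dim Z_A$. Lemma 1 now gives

$$\dim V_F\;\le\;\dim U_F+\dim(V/U)\;\le\;|FA^{-1}|\,\frac{\dim Z_A}{|A|}+\dim(TV)_{FA^{-1}D}.$$

Take $F=F_n$ and divide by $|F_n|$. By (1),

$$h(V)\le\frac{\dim Z_A}{|A|}+h(TV).$$

Taking the infimum over $A$ finishes the proof of A(2).

**A(3).** Put $V=\bigcap_jV^j$. The numbers $h(V^j)$ decrease, and Lemma 2 gives

$$\inf_jh(V^j)=\inf_A\inf_j\frac{\dim V^j_A}{|A|}=\inf_A\frac{\dim V_A}{|A|}=h(V).$$

**A(4).** Nonnegativity, monotonicity and $h(\Sigma^r)=r$ follow from the definition. Invariance is A(2) with zero kernel. By A(1), $h(V\times W)=h(V)+h(W)$. An internal direct sum $V\oplus W$ is the image of $V\times W$ under an injective morphism, so it has the same dimension. ∎

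## 5. Proof of Theorem B

Put $\rho_p=h(\operatorname{im}d_p)$, with $\rho_{-1}=c_{-1}=0$. By A(2),

$$b^p=c_p-\rho_p-\rho_{p-1}.\tag{3}$$

For a finite complex $X$, ordinary rank–nullity gives the parallel formula

$$\dim H^p(X;k)=\dim C^p(X;k)-\operatorname{rank}d_p^X-\operatorname{rank}d_{p-1}^X.\tag{4}$$

**B(1).** In the alternating sum of (3), the $\rho_p$ cancel.

**B(2).** For $p>0$, contractibility gives $\ker d_p=\operatorname{im}d_{p-1}$. The space $\ker d_0$ consists of the constants, so $b^0\le1/|A|$ for every window $A$.

**B(3).** Let $f:\widetilde K'\to\widetilde K$ be a $\Gamma$-homotopy equivalence. By cellular approximation, we may take it to be cellular. It sends each cell to a finite chain, so the cochain map $f^*$ is a morphism.

Write $Z,B$ and $Z',B'$ for the $p$-cocycles and $p$-coboundaries of $\widetilde K$ and $\widetilde K'$. Since $f^*$ induces a bijection $Z/B\to Z'/B'$, the morphism

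$$Z\times B'\to Z',\qquad(z,b')\mapsto f^*z-b',$$

is onto and has kernel $\{(z,f^*z):z\in B\}\cong B$. By Theorem A, $h(Z)+h(B')=h(B)+h(Z')$, as required.

**B(4).** Let $\sigma$ be a chosen simplex. Write its vertices as $s_0v_0,\dots,s_pv_p$, where $s_i\in\Gamma$ and the $v_i$ are chosen vertices. Then $g\sigma\in L_n$ exactly when $g\in\bigcap_iF_ns_i^{-1}$. This set differs from $F_n$ in $o(|F_n|)$ elements. In particular, $\dim C^p(L_n;k)/|F_n|\to c_p$.

Every cochain on $L_n$ extends to $\widetilde K$, and restriction commutes with $d$. So the coboundaries of $L_n$ are exactly the restrictions of the coboundaries of $\widetilde K$. By the preceding paragraph, restricting to $L_n$ and restricting to the window $F_n$ differ in $o(|F_n|)$ coordinates. Hence

$$\operatorname{rank}d_p^{L_n}=\dim(\operatorname{im}d_p)_{F_n}+o(|F_n|)=\rho_p|F_n|+o(|F_n|).$$

Now compare (3) and (4).

**B(5).** Let $N$ be a normal subgroup of finite index, and let $A\subset\Gamma$ be a window that maps injectively to $Q=\Gamma/N$. Identify $(k^r)^Q$ with the $N$-fixed points of $\Sigma^r$. For any invariant subspace $U\subset(k^r)^Q$, Lemma 1 with $G=F=Q$ says that

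$$\frac{\dim U}{|Q|}\le\frac{\dim U_A}{|A|}.\tag{5}$$

Let $T:\Sigma^r\to\Sigma^s$ be a morphism and $T^N$ its restriction to the $N$-fixed points. Apply (5) to $\ker T^N\subset\ker T$ and to $\operatorname{im}T^N\subset\operatorname{im}T$. Since $\dim\ker T^N+\operatorname{rank}T^N=r|Q|$, we get

$$r-\frac{\dim(\ker T)_A}{|A|}\;\le\;\frac{\operatorname{rank}T^N}{|Q|}\;\le\;\frac{\dim(\operatorname{im}T)_A}{|A|}.$$

By the definition of $h$, the number $h(\operatorname{im}T)=r-h(\ker T)$ lies in the same interval. By (2), with $S$ as chosen there, this interval has length at most $r|AS|/|A|-r$. Therefore

$$\left|\frac{\operatorname{rank}T^N}{[\Gamma:N]}-h(\operatorname{im}T)\right|\le r\,\frac{|AS\setminus A|}{|A|}.\tag{6}$$

The cochains of $\widetilde K/N$ are the $N$-fixed cochains of $\widetilde K$. Choose a window $S\ni1$ such that every face of a chosen simplex is an $S$-translate of a chosen simplex. This $S$ serves for every $d_p$ and every field. By (3), (4) and (6),

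$$\left|\frac{\dim H^p(\widetilde K/N;k)}{[\Gamma:N]}-b^p\right|\le(c_p+c_{p-1})\,\frac{|AS\setminus A|}{|A|}.\tag{7}$$

Each fixed $A=F_n$ maps injectively to $\Gamma/N_i$ for all large $i$. Let $i\to\infty$ and then $n\to\infty$. ∎

The bound (6) can be attained. Take $\Gamma=\mathbb Z$, $(Tx)(j)=x(j+1)-x(j)$, $N=m\mathbb Z$, $S=\{0,1\}$ and $A=\{1,\dots,m\}$. Both sides equal $1/m$.

## 6. Proof of Theorem C

**C(1).** Recall that $h_{\rm top}$ is the supremum, over finite open covers $\mathcal U$, of

$$\limsup_n\frac1{|F_n|}\log_{|k|}\mathcal N\Big(\bigvee_{g\in F_n}g\,\mathcal U\Big),$$

where $\mathcal N$ is the least size of a subcover.

For a window $D$, the fibres of $V/Y\to V_D/Y_D$ form a finite clopen partition $\mathcal P_D$. As $D$ exhausts $\Gamma$, these partitions become finer, and they separate points because $Y$ is closed. By compactness they eventually refine any open cover, so they suffice to compute $h_{\rm top}(V/Y)$.

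Define a morphism

$$T_D:V\to(V_D/Y_D)^\Gamma,\qquad(T_Dx)(g)=(g^{-1}x)|_D+Y_D.$$

The partition $\bigvee_{g\in F}g\mathcal P_D$ has exactly $|(T_DV)_F|$ cells, and the kernels of the $T_D$ decrease to $Y$. By A(1), A(2) and A(3), in that order,

$$h_{\rm top}(V/Y)=\sup_Dh(T_DV)=h(V)-\inf_Dh(\ker T_D)=h(V)-h(Y).$$

Taking $Y=0$ gives $h_{\rm top}(V)=h(V)$.

**C(2).** This is the familiar Følner count behind the Ore condition; see [LLS, CT, V] for related results. Apply A(2) to the projection of $V\subset\Sigma^r$ onto its last coordinate. Its kernel is a subshift of $\Sigma^{r-1}$, so by induction we may assume $r=1$.

If $V=\Sigma^1$, then $h(V)=1$. Otherwise, since $V$ is closed, $V_A\ne k^A$ for some window $A$. So some nonzero $a=\sum_{s\in A}a_ss\in k\Gamma$ annihilates $V$ under the pairing $\langle a,x\rangle=\sum_sa_sx(s)$. The elements $ga$, for $g\in F_n$, also annihilate $V$ and are supported in $F_nA$. They are linearly independent because $k\Gamma$ has no zero divisors. Hence

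$$\dim V_{F_nA}\le|F_nA|-|F_n|=o(|F_n|),$$

and $h(V)=0$ by (1).

For poly-infinite-cyclic $\Gamma$, the absence of zero divisors follows by induction on the length of the series. Suppose that $\Gamma/H$ is infinite cyclic, generated by the image of $t$, and that $kH$ has no zero divisors. Then $k\Gamma=\bigoplus_j(kH)t^j$. The highest terms $at^i$ and $bt^j$ of two nonzero elements have product $a(t^ibt^{-i})t^{i+j}\ne0$.

**C(3).** Let $M$ be a left $k\Gamma$-module with generators $m_1,\dots,m_r$. Give $M^*=\operatorname{Hom}_k(M,k)$ the topology of pointwise convergence and the action $(g\varphi)(m)=\varphi(g^{-1}m)$. The map $\varphi\mapsto(\varphi(gm_i))_{g,i}$ identifies $M^*$ with the subshift of $\Sigma^r$ cut out by the linear relations among the $gm_i$. By A(4), $h(M^*)$ does not depend on the generators.

A short exact sequence of finitely generated modules dualizes to a short exact sequence of subshifts and morphisms. By A(2), $[M]\mapsto h(M^*)$ is therefore a homomorphism from the Grothendieck group to $\mathbb R$. It sends $[k\Gamma]$ to $1$. ∎

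## References

[AJN] M. Abért, A. Jaikin-Zapirain, N. Nikolov, *The rank gradient from a combinatorial viewpoint*, arXiv:math/0701925.

[BL] Z. Bai, B. Liang, *Mean weak length*, arXiv:2605.06715.

[CGFS] F. Chung, R. Graham, P. Frankl, J. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986), 23–37.

[CT] N.-P. Chung, A. Thom, *Some remarks on the entropy for algebraic actions of amenable groups*, arXiv:1302.5813.

[DFR] T. Downarowicz, B. Frej, P.-P. Romagnoli, *Shearer's inequality and infimum rule for Shannon entropy and topological entropy*, arXiv:1502.07459.

[E1] G. Elek, *Amenable groups, topological entropy and Betti numbers*, preprint 1999; Israel J. Math. 132 (2002).

[E2] G. Elek, *The rank of finitely generated modules over group algebras*, Proc. Amer. Math. Soc. 131 (2003), 3477–3485.

[LL] H. Li, B. Liang, *Mean dimension, mean rank, and von Neumann–Lück rank*, arXiv:1307.5471.

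[LLS] P. Linnell, W. Lück, R. Sauer, *The limit of $\mathbb F_p$-Betti numbers of a tower of finite covers with amenable fundamental groups*, Proc. Amer. Math. Soc. 139 (2011), 421–434.

[MO] J. Moulin Ollagnier, *Ergodic Theory and Statistical Mechanics*, Lecture Notes in Math. 1115, Springer, 1985.

[OW] D. Ornstein, B. Weiss, *Entropy and isomorphism theorems for actions of amenable groups*, J. Analyse Math. 48 (1987), 1–141.

[V] S. Virili, *Algebraic entropy of amenable group actions*, arXiv:1410.8306.

[W] B. Weiss, *Monotileable amenable groups*, Amer. Math. Soc. Transl. Ser. 2, vol. 202, 2001.
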